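# Activation laws for ion and chain diffusion in lattice polymer electrolytes at constant pressure

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Simulations of lattice polymer electrolytes at constant pressure are usually described by Vogel–Tammann–Fulcher (VTF) laws, which extrapolate to an arrest of diffusion at a positive temperature. We prove bounds on the diffusion constants of the infinite system that hold at every temperature. First we treat the model of Dürr, Pendzig, Dieterich and Nitzan at high ion content. At pressure $p$, with lattice spacing $a$ and coupling $\epsilon$, the activation enthalpies are exactly $pa^3$ for ions and $pa^3+\epsilon$ for chains. This establishes saturation and decoupling, and shows that both VTF temperatures vanish in this regime. Secondly, we let the chains also slide along their contours, at an arbitrarily small rate. Diffusion is then never slower than an Arrhenius law, for any composition, any number of ion species and any finite-range pair interaction.

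## 1. INTRODUCTION

In electrolytes based on polyethylene oxide, cations bind to the host chains, so that ion and chain mobilities have to be determined together. Dürr, Pendzig, Dieterich and Nitzan [1] did this for a lattice model by combining Monte Carlo simulation with a quasichemical equation of state. They fitted the diffusion constants of ions ($\alpha=I$) and chains ($\alpha=P$) along an isobar by

$$D^{(\alpha)}=D^{(\alpha)}_\infty\exp\left(-\frac{E^\alpha}{T-T^{(\alpha)}}\right).\tag{1}$$

The fitted temperatures rise with ion content and then saturate, with $0<T^{(I)}<T^{(P)}$. Taken literally, this gives a temperature range in which ions move through frozen chains.

Simulations cannot decide whether (1) survives down to $T^{(\alpha)}$. We address this question analytically. After a short review (section 2) we state the model and results (section 3). We then derive an equation of state with a controlled error (section 4) and use it to find the activation enthalpies at high ion content (section 5). Arbitrary compositions are treated in section 6.

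## 2. EARLIER RESULTS ON DIFFUSION AND ARREST

Three lines of work are relevant.

i) Further simulations of the model [2,3] again found VTF behaviour and decoupling at high ion content. An approximate mapping to dynamic percolation is available for athermal chains [4].

ii) Spohn [5] proved that self-diffusion is positive in lattice gases of point particles in which every hop to an empty neighbour is allowed. Osada [6] treated Brownian hard-core particles. Positivity and high-density estimates are also known for kinetically constrained lattice gases [7–9], and Toninelli and Biroli [7] argued that arrest should be absent quite generally. The models analysed in [7–9] have one species and independently occupied sites.

iii) Local moves are nonergodic for long self-avoiding chains [10]. For a single chain, moves that transport stored length restore ergodicity [11].

We use the variational method of [5,7]. The additional difficulties here are extended molecules that can interlock, several conserved species, and correlated equilibrium states whose low-temperature structure is unknown. We know of no earlier proof of an activation law for such a mixture.

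## 3. LATTICE MODEL AND RESULTS

We set $a=k_B=1$ and $\beta=1/T$. Chains $C(XCC)_n$ of $r=3n+1\ge4$ beads and point-like ions occupy $\mathbb Z^3$ without overlap. Both are called molecules. A pair of adjacent non-bonded beads, called a *contact*, costs $\epsilon>0$. An adjacent ion–$X$ pair has energy $-\epsilon$. Ref. [1] uses $r=13$ and $p=0.35\,\epsilon$.

The *local dynamics* consists of nearest-neighbour ion hops and the standard chain moves: end-bond rotations, kink jumps and crankshaft moves. A kink jump takes a corner bead to the opposite corner of its plaquette. A crankshaft move turns the two middle beads of a U formed by four beads.

The *extended dynamics* adds two sliding moves of the kind studied in [11], and their inverses.

* *Slithering:* append an empty adjacent site at one end and drop the site at the other end.
* *Hairpin move:* replace a bond $u,w$ by the path $u,u+e,w+e,w$ through two empty sites, then drop two sites at one end.

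Beads keep their order along the chain. Each move has the Metropolis rate $\kappa=\kappa_0\min(1,e^{-\beta\Delta H})$. The attempt rate $\kappa_0>0$ depends only on the kind of move and is the same for its inverse.

We consider any translation-invariant Gibbs state with activities $z_\alpha>0$, number densities $\rho_\alpha$ and pressure $p$. Uniqueness of this state is not assumed. The ion content is $x=\rho_I/\rho_P$.

Averages in the Gibbs state are written $\langle\cdot\rangle$, and averages seen from a tagged molecule of species $\alpha$ are written $\langle\cdot\rangle_\alpha$. They are related by the standard insertion identity

$$\rho_\alpha\langle F\rangle_\alpha=z_\alpha\sum_\gamma\big\langle e^{-\beta U(\gamma|\omega)}F(\omega+\gamma)\big\rangle .\tag{2}$$

Here $\gamma$ runs over placements of the tagged molecule with its first site at the origin. The energy of inserting it into the configuration $\omega$ is $U$, which is infinite in case of overlap.

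Let $Y$ be the coordinate of the tagged molecule along a lattice axis $e_1$, and let $D^{(\alpha)}=\lim_{t\to\infty}\langle(Y(t)-Y(0))^2\rangle_\alpha/2t$. For reversible dynamics one has [5,12]

$$D^{(\alpha)}=\tfrac12\inf_f\langle g\rangle_\alpha,\qquad g(\zeta)=\sum_{\zeta'}\kappa(\zeta\to\zeta')\,[G(\zeta')-G(\zeta)]^2,\qquad G=Y+f.\tag{3}$$

The sum includes the moves of all molecules, and $f$ is a bounded translation-invariant function of the tagged configuration $\zeta$. Our upper bounds use local $f$, and our lower bounds hold for every bounded $f$.

**Theorem 1.** *Fix $p,\epsilon>0$ and use the local dynamics. There are positive constants $c,C,x_*$, depending only on $r$, $p/\epsilon$ and the attempt rates, such that for all $T>0$ and all $x\ge x_*$,*

$$c\,e^{-p/T}\le D^{(I)}\le C\,e^{-p/T},\qquad c\,e^{-(p+\epsilon)/T}\le D^{(P)}\le C\,e^{-(p+\epsilon)/T}.\tag{4}$$

*The upper bounds already hold for $x\ge r+1$.*

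**Theorem 2.** *Use the extended dynamics. Allow any bead sequence of length $r\ge4$, $m$ species of point particles, and any translation-invariant pair interaction of finite range, bounded in modulus by $J$. Then for every species, temperature, pressure and composition,*

$$D^{(\alpha)}\ge c\,\exp\big(-C(p+J)/T\big).\tag{5}$$

*The constants $c,C>0$ depend only on $r$, $m$, the range and the attempt rates.*

Below, $c$ and $C$ may change from line to line, with the dependence allowed in the theorem being proved.

## 4. EQUATION OF STATE AT HIGH ION CONTENT

Put $z=z_I$, $q=1/(1+z)$ and $\xi=z_Pq^re^{4n\beta\epsilon}$.

**Lemma 1.** *For $x\ge r+1$ and all $T$,*

$$0\le\beta p-\ln(1+z)\le C\rho_P,\qquad c\rho_P\le\xi\le C\rho_P.\tag{6}$$

*In particular, $e^{-\beta p}\le q\le Ce^{-\beta p}$.*

*Proof.* Keeping only chain-free configurations in the partition function gives $\beta p\ge\ln(1+z)$.

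Next, in each slab $jr\le y_3<(j+1)r$, put straight chains on the columns with $y_1+y_2+j$ even, and ions elsewhere. This configuration has no contacts, and each $X$ has four ion neighbours. Hence

$$\ln z_P+4n\beta\epsilon+r\ln z\le2r\beta p.\tag{7}$$

A translation-invariant Gibbs state satisfies $\beta p=s-\beta e+\rho_I\ln z+\rho_P\ln z_P$, where $s$ and $e$ are its entropy and energy per site [13]. We have $s\le s_0:=\ln(2+6^r)$ and $-e\le4n\epsilon\rho_P$. With the vacancy density $\rho_0=1-\rho_I-r\rho_P$, (7) gives

$$\beta p\,\rho_0+(\beta p-\ln z)(\rho_I-r\rho_P)\le s_0 .$$

Both terms are nonnegative. If $\beta p\ge2s_0$, then $\rho_0\le\frac12$ and

$$\rho_I-r\rho_P=(1-\rho_0)\frac{x-r}{x+r}\ge\frac1{4r+2}.$$

Thus $\beta p-\ln z\le C$. Together with (7) this yields

$$q\le Ce^{-\beta p},\qquad \xi\le C.\tag{8}$$

If $\beta p<2s_0$, then (8) also holds, because $\beta\epsilon$ is bounded and the same configuration without ions gives $z_P\le e^{2r\beta p}$.

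Given the chains, the remaining sites are independent. For a site with $k$ neighbouring $X$ beads,

$$\Pr(\text{empty})=\frac{qe^{-k\beta\epsilon}}{\psi_k},\qquad\Pr(\text{ion})=\frac{1-q}{\psi_k},\qquad\psi_k=1-q+qe^{-k\beta\epsilon}.\tag{9}$$

Here $\psi_0=1$ and $c\le\psi_k\le1$, since by (8) either $q\le\frac12$ or $\beta\epsilon\le C$.

Summing over the ions in a volume $V$ gives a configuration $\Gamma$ of $N$ chains the weight

$$q^{-V}\xi^N\prod_{\text{contacts}}e^{-\beta\epsilon(1+\sigma)}\prod_{\text{non-bead sites}}\psi_k ,$$

where $\sigma$ is the number of $X$ beads in the contact. Adding a chain $\gamma$ changes a bounded number of the factors $\psi_k$. It therefore multiplies the weight by a factor $\lambda(\gamma|\Gamma)$ with

$$\begin{aligned}&\lambda\le C\xi&&\text{always},\\&\lambda\le C\xi e^{-\beta\epsilon}&&\text{if }\gamma\text{ has a contact},\\&\lambda\ge c\xi&&\text{if }\gamma\text{ has no contact or overlap}.\end{aligned}\tag{10}$$

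For functions of the chains alone, (2) holds with $\lambda$ in place of $z_Pe^{-\beta U}$. So $\rho_P=\sum_\gamma\langle\lambda\rangle\le C\xi$. A fixed finite region is free of chains with probability at least $(1+C\xi)^{-C}\ge c$, so also $\rho_P\ge c\xi$. Finally, the partition function is at most $q^{-V}(1+C\xi)^{6^rV}$, which completes (6). ∎

## 5. DIFFUSION AT HIGH ION CONTENT

We now prove Theorem 1. Write $q_I=q$ and $q_P=qe^{-\beta\epsilon}$. By Lemma 1 it suffices to show $cq_\alpha\le D^{(\alpha)}\le Cq_\alpha$.

**Upper bounds.** For an ion take $f=0$ in (3). A neighbouring site is empty with probability at most $q$, so $D^{(I)}\le Cq$.

For a chain let $G$ be the coordinate of its third bead, an interior $C$ bonded to an $X$. A kink jump of this bead needs a vacancy adjacent to that $X$. By (9) this has probability at most $Cq_P$. A crankshaft move needs a contact within the chain, which has probability at most $Ce^{-\beta\epsilon}$ by (6) and (10). It also needs a vacancy, which contributes a further factor $Cq$. Hence $D^{(P)}\le Cq_P$.

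For the lower bounds we move the tagged molecule together with one vacancy along routes that avoid the other chains.

**Routes.** Let $\Gamma$ be the equilibrium chain configuration. For $y$ in the grid $(2\mathbb Z)^2\times\{0\}$, let $\Lambda_y$ be the cube of half-width $r+5$ about $y$. Call $y$ *good* if no bead of $\Gamma$ lies in or next to $\Lambda_y$.

Any $k$ grid points include at least $ck$ points so far apart that no chain spoils two of them. By (10), all $k$ points are bad with probability at most $(C\xi)^{ck}$. Since $\xi\le C\rho_P\le C/x$, we can choose $x_*\ge r+1$, independently of $T$, to make this at most $10^{-4k}$.

In an $L\times L$ portion of the grid, consider self-avoiding top-to-bottom paths with diagonal steps allowed. The probability that one of them has at least half of its points bad is at most $\sum_{k\ge L}L\,8^k2^k10^{-2k}$, which tends to zero. By planar duality, every set blocking all left-to-right paths contains such a path. Menger's theorem therefore gives, with probability at least $\frac12$ for large $L$, at least $L/2$ disjoint left-to-right paths of good points. This use of disjoint crossings follows [14].

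**One step.** For good $y$ define a distribution $\nu_y$ of tagged configurations as follows.

* Keep $\Gamma$ and add the tagged molecule at $y$. A chain is placed straight along $e_3$.
* Leave $y+e_1+e_2$ empty.
* Fill the rest of $\Lambda_y$ with ions if $q\le\frac12$, and leave it empty otherwise.
* Populate the sites outside $\Lambda_y$ according to (9).

Exchanging the contents of two adjacent sites that hold untagged ions or vacancies is either an allowed hop or the identity. Let $y$ and $y'=y+2e$ be neighbouring good points. We turn $\nu_y$ into $\nu_{y'}$ by a fixed sequence of at most $C$ such exchanges and moves of the tagged molecule. Before each move of that molecule, the vacancy is walked within $\Lambda_y$ to the target site.

An ion makes two hops. For a chain, rotate the top end bond into direction $e$, pass the resulting corner down the chain by kink jumps, and straighten the bottom end. This translates the chain by $e-e_3$. The same procedure started at the bottom translates it by $e+e_3$. Every intermediate shape is planar and monotone in each coordinate. So it has no contacts, no site touches two of its $X$ beads, and its complement in $\Lambda_y$ is connected.

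Now put the vacancy at $y'+e_1+e_2$, and swap the contents of $\Lambda_y\setminus\Lambda_{y'}$ with those of $\Lambda_{y'}\setminus\Lambda_y$. This permutation is a product of adjacent exchanges within $\Lambda_y\cup\Lambda_{y'}$ outside the cube of half-width $r+1$ about $y'$, because that region is connected. The region touches no $X$ bead, so the result is $\nu_{y'}$.

**Cost of a step.** In each intermediate distribution $\nu$, the tagged molecule and a bounded number of sites are prescribed. All other sites have their conditional equilibrium law (9).

Relative to the law of $\Gamma$, the placement of the tagged molecule has weight $(1-q)/\rho_I$ in $\langle\cdot\rangle_I$ and $\lambda/\rho_P$ in $\langle\cdot\rangle_P$. Both are at least $c$, by (6), (9) and (10).

If $q>\frac12$, then $\beta\epsilon\le C$. The probability of the prescribed pattern and the rate of the next move are then both at least $c$.

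If $q\le\frac12$, the pattern contains one vacancy, adjacent to $j\le1$ beads $X$, and has probability at least $cqe^{-j\beta\epsilon}$. For a tagged chain the next move raises the energy by at most $(1-j)\epsilon$. For a tagged ion $j=0$ and the energy does not change.

In all cases, probability times rate is at least $cq_\alpha$. The change $\Delta G$ in one operation thus obeys $\langle\mathbf 1_{y,y'\text{ good}}\,\nu[(\Delta G)^2]\rangle\le C\langle g\rangle_\alpha/q_\alpha$. With $\bar G(y)=\nu_y[G]$, the Cauchy–Schwarz inequality gives

$$\big\langle\mathbf 1_{y,y'\text{ good}}\,[\bar G(y')-\bar G(y)]^2\big\rangle\le C\langle g\rangle_\alpha/q_\alpha .\tag{11}$$

**Summation.** We have $|\bar G(y)-y_1|\le\sup|f|$. For large $L$, therefore, $\bar G$ increases by at least $L$ along each crossing. There are at most $2L^2$ grid edges. When $L/2$ disjoint crossings exist, the squared increments of $\bar G$ add up to at least $(L^2/2)^2/(2L^2)=L^2/8$.

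Averaging and using (11) gives $L^2/16\le2L^2C\langle g\rangle_\alpha/q_\alpha$. Hence $\langle g\rangle_\alpha\ge cq_\alpha$ for every $f$, which proves Theorem 1. ∎

## 6. DIFFUSION AT ARBITRARY COMPOSITION

In Theorem 2 there need not be any route around the chains. Instead we tunnel through the medium with a cavity of fixed size, dismantling the material in front and rebuilding it behind. An Arrhenius bound follows if only a bounded number of sites are disturbed at any time.

### 6.1 Removing molecules from a surface

In empty space any two straight placements of a molecule are connected by slithering or hops. Fix $b\ge r$ such that, when their first sites are equal or adjacent, this is possible within distance $b$ of either first site.

**Lemma 2.** *There is a constant $\ell_0$ with the following property. Suppose the half-ball $\{y:\mathbf n\cdot y>0,\ |y|\le\ell_0\}$ is empty for some unit vector $\mathbf n$. Then the origin can be vacated by removing molecules one at a time. Each is brought by its own moves to a straight placement whose first site has its $2b$-neighbourhood in the half-ball, and is then taken away. All sites involved lie within distance $\ell_0$ of the origin.*

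*Proof.* By symmetry assume $n_1\ge n_2\ge n_3\ge0$. For $i$ with $n_i=n_1$, call the ray $\{y+te_i:t\ge1\}$ *clear* if it is empty within distance $\ell_0$ of the origin. Only rays starting at bounded distance from the origin will be used. Since $n_i\ge1/\sqrt3$, a sufficiently large $\ell_0$ accommodates all moves below.

A point particle or chain end with a clear ray can be removed along it. A chain can also be removed if it has a bond perpendicular to $e_i$ whose two rays are clear. To see this, push the bond along the rays by hairpin moves, always dropping sites from the same end. Each move reduces the number of beads on that side of the bond by one. When one is left, it is an end with a clear ray.

Let $\Pi$ be the plane $\mathbf n\cdot y=0$. Suppose a bead $w$ with $\mathbf n\cdot w=-n_1$ is bonded to two sites of $\Pi$. These are $w+e_i$ and $w+e_j$ with $n_i=n_j=n_1$. The bead can jump to the empty site $w+e_i+e_j$. Its bond to $w+e_i$ then has two clear rays in direction $e_i$, so this chain is removable too.

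Remove molecules meeting $\Pi\cap[-8,8]^3$ by these rules for as long as possible. Let $S_k$ be the set of sites of $\Pi\cap[-k,k]^3$ that are still occupied.

A site $y\in S_8$ has a clear $e_1$-ray, so it holds an interior bead. For each of its two bonded neighbours $w$, the site $w+e_1$ is an occupied site of $\Pi$. This is immediate if $w=y-e_1$. Otherwise the bond is perpendicular to $e_1$, so the ray from $w$ must be blocked. That is possible only at $w+e_1$, and only if this site lies in $\Pi$.

By the kink rule, different $y$ have different neighbours $w$. Hence $|S_{k+1}|\ge2|S_k|$ for $k\le8$. If the origin were occupied, we would have $|S_9|\ge512$. But $\Pi$ meets each line parallel to $e_1$ at most once, so $|S_9|\le19^2=361$. ∎

The growth of hairpins along a free ray is borrowed from the single-chain argument of [11]. The passage from half-spaces to large balls, used next, is familiar from bootstrap percolation [15].

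### 6.2 A movable cavity

Let $B_y$ be the ball of radius $R$ about $y$. Its *core* is the concentric ball of radius $R-d$, where $d=\ell_0+4b$. For a background configuration $\eta$, let $\mathbf N(\eta,y)$ list the numbers of molecules of each species that meet $B_y$. Let $V(\eta,y)$ count the vacancies in $B_y$.

For an integer vector $\mathbf k$, a *state of type $(\eta,y,\mathbf k)$* is obtained as follows. Delete from $\eta$ the molecules meeting $B_y$. Then store $\mathbf N(\eta,y)+\mathbf k$ molecules and the tagged one in the core, with all chains straight and parallel to $e_1$. We write $\operatorname{vol}\mathbf k$ for the signed number of sites occupied by the molecules counted in $\mathbf k$.

**Lemma 3.** *There is a constant $C_1$ such that the following holds for all large $R$. Suppose*

$$\mathbf N+\mathbf k\ge0,\qquad V-\operatorname{vol}\mathbf k\ge C_1R^2\tag{12}$$

*at $y$ and at $y'=y\pm e_1$. Then states of type $(\eta,y,\mathbf k)$ exist. Each can be turned into a state of type $(\eta,y',\mathbf k)$ by moves within distance $2R$ of $y$. The number of moves is bounded independently of $\eta$ and $\mathbf k$.*

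*Proof.* *Storage.* The molecules meeting $B_y$ have volume at most $|B_y|-V+O(R^2)$, and only $O(R^2)$ more will be stored below. For large $C_1$, the core therefore always has at least $r(2R+1)^2+2R+1$ sites to spare.

The core consists of at most $(2R+1)^2$ *lanes* parallel to $e_1$, each of length at most $2R+1$. So even if one lane is excluded, another has $r$ empty sites. These can be gathered at its mouth by sliding its contents. In particular, the stock fits into the core.

Any two straight placements with first sites in the connected layer $R-d+2b\le|u-y|\le R-b$ are joined by moves in the empty shell around the core. The continuation of every lane crosses this layer. Thus a molecule in the layer can be stored. Any stored molecule can also be brought to the layer, after those in front of it have been transferred to other lanes.

*Peeling.* Let $H_{\mathbf n}$ be the finite set of sites in the half-ball of Lemma 2. By compactness of the unit sphere there is $\delta>0$ such that every unit vector $\mathbf m$ satisfies $\mathbf m\cdot w\ge\delta$ on $H_{\mathbf n}$ for some $\mathbf n$. For $|u-y|>R$, choose $\mathbf m=(y-u)/|y-u|$. If $2R\delta>\ell_0^2$, all sites of $u+H_{\mathbf n}$ are strictly closer to $y$ than $u$ is.

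Lemma 2 therefore lets us vacate the sites with $R<|u-y|\le R+1$ in order of increasing distance. Each removed molecule arrives in the layer and is stored. Call this sequence of $O(R^2)$ removals $\mathcal P$. Define $\mathcal P'$ in the same way from $\eta$ and $y'$.

*Rebuilding.* Deleting background molecules never forbids a move of another molecule. After $\mathcal P$, the ball $B_{y'}$ is free of background. So we can perform $\mathcal P'$, skipping molecules that are already gone and keeping the stock in the core of $B_y$.

The same final background is reached from that of type $(\eta,y',\mathbf k)$ by performing $\mathcal P'$ and then $\mathcal P$. Run this second sequence backwards, taking untagged molecules from the stock. They are available because the stock decreases to $\mathbf N(\eta,y')+\mathbf k\ge0$. Finally, slide the contents of every lane by $y'-y$.

Only a bounded region is involved, so a shortest such sequence of moves has bounded length. ∎

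### 6.3 Crossing changes of composition

In a full region, (12) forces a deficit of some species that is present there. When the composition changes, this deficit must be converted into a deficit of another species, which leaves a defect behind. The next lemma prevents such defects from accumulating. Its retracing step resembles the erasure of intermediate results in reversible computation [16].

Let $s_u,\dots,s_v$ be a word with at most $K$ distinct letters, and let $\delta_s$ be the unit vector of the letter $s$. A walker starts at $u$ and makes unit steps in $[u,v]$. On crossing the edge $(i,i+1)$ in either direction, it may change an integer $a_i$, initially zero. Put

$$h=-\delta_{s_u}-\sum_i a_i(\delta_{s_{i+1}}-\delta_{s_i}).$$

A *crossing* is a walk with two properties. Whenever the walker is at $j$, only the component $s_j$ of $h$ may be negative. The walk ends at $v$ with $h=-\delta_{s_v}$.

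**Lemma 4.** *There is a crossing of at most $3^K(v-u)$ steps during which $\sum_i|a_i|\le3^{K+1}-3$. If $s_u=s_v$, it can be chosen to end with $a=0$.*

*Proof.* A forward step setting $a_i=1$ is a crossing of that edge, and crossings of successive intervals can be concatenated. We use induction on $K$. Cut the word at every occurrence of $s=s_u$. Apart from its endpoints equal to $s$, each piece uses at most $K-1$ letters. It can thus be crossed using the induction hypothesis and at most two extra steps.

Consider a piece that begins and ends with $s$. Let $a(t),h(t)$ be the history of its crossing, and let $a^*$ be the final value of $a$. Since $h$ returns to $-\delta_s$, the contribution of $a^*$ to $h$ is zero.

Walk back along the same route with $a=2a(t)-a^*$. Then $h=2h(t)+\delta_s$, which is admissible, and we return with $a=-a^*$. Walk forward again with $a=a(t)-a^*$. Now $h=h(t)$, and we finish with $a=0$.

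This at most triples the length and the bound on $\sum|a_i|$, and $3[(3^K-3)+2]=3^{K+1}-3$. Each such piece is left with $a=0$ before the next is entered. ∎

We apply this to an equilibrium configuration $\omega$. Let $Q_j$ be the cube of odd side $\ell$ about $y_j=j\ell e_1$, and set $R=2\ell$. The constant $\ell$ is chosen large, independently of $T$, $p$, $J$ and the composition.

Count vacancies as an extra one-site species $0$, so that $K=m+2$. The *inventory* of $Q_j$ consists of its vacancies and the molecules lying wholly in it. Let $s_j$ be the species of largest volume in the inventory, with ties broken in a fixed order. That volume is at least $\ell^3/(2K)$. A *parcel* is an amount of one species with volume $v_0=r\lceil\ell^{5/2}\rceil$.

Suppose $s_u=s_v=0$. For each $a$ occurring in Lemma 4, define a background $\eta(a)$ by changing $\omega$ as follows.

1. If $a_i>0$, replace $a_i$ parcels of $s_i$ in the inventory of $Q_i$ by parcels of $s_{i+1}$. If $a_i<0$, replace $|a_i|$ parcels of $s_{i+1}$ in $Q_{i+1}$ by parcels of $s_i$.
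2. From each affected cube $Q_j$, also withdraw a volume $7r\ell^2$ of species $s_j$.
3. Lay the remaining molecules of its inventory in the lanes of its central cube of side $\ell-2r$.

Steps 1 and 2 are possible for large $\ell$, because $\sum|a_i|$ is bounded. In step 3 the molecules have volume at most $\ell^3-7r\ell^2\le(\ell-2r)^2(\ell-3r)$, so they fit. No molecule outside the inventory reaches the central cube.

Let $\mathbf k(a)$ consist of $h_s$ parcels of each species $s$ together with the withdrawn material, with vacancies omitted. Then $\mathbf k(a)$ exactly compensates the change in molecule numbers from $\omega$ to $\eta(a)$.

Condition (12) holds when the walker is at $j$ and $B_y\supset Q_j$. Indeed, only the component $s_j$ of $h$ can be negative. It represents a volume $O(\ell^{5/2})$, whereas $Q_j$ still holds a volume of order $\ell^3$ of that species. So $\mathbf N+\mathbf k\ge0$ and $V+v_0h_0\ge0$. The components of $h$ sum to $-1$, and therefore

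$$V-\operatorname{vol}\mathbf k=V+v_0(1+h_0)-O(\ell^2)\ge v_0-O(\ell^2)\ge C_1R^2 .$$

A step of the walker can now be carried out by $\ell$ applications of Lemma 3. Both cubes of the edge stay inside the ball throughout. The subsequent change of $a_i$ needs no move at all, since it alters $\eta$ only inside the ball and leaves $\mathbf N+\mathbf k$ unchanged. We have shown:

**(∗)** *If $s_u=s_{u+l}=0$, any state of type $(\omega,y_u,0)$ can be turned into one of type $(\omega,y_{u+l},0)$ in at most $Cl$ moves. Each intermediate state arises from $\omega$ by rearranging the molecules inside a set $\Lambda$ and adding the tagged molecule in $\Lambda$. Here $\Lambda$ is the union of a ball of radius $3R$ about some $y_j$ and at most $C$ cubes $Q_i$, with all indices in $[u,u+l]$.*

In particular $|\Lambda|\le C$, and there are at most $Cl^C$ possible sets $\Lambda$.

### 6.4 Proof of Theorem 2

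Let $A$ denote any quantity of the form $Ce^{C\beta(p+J)}$. Every allowed move has rate at least $1/A$.

Let $W_\Lambda(\omega)$ be the sum of $g(\zeta)$ over all states obtained by rearranging the molecules of $\omega$ inside $\Lambda$ and adding the tagged molecule there. Condition on the molecules not lying wholly in $\Lambda$. There are at most $C$ rearrangements. They conserve molecule numbers, so their Gibbs weights differ by a factor of at most $A$, whatever the activities. Using (2) with $F=g$, and then with $F=1$, we find

$$\langle W_\Lambda\rangle\le A\,\frac{\rho_\alpha}{z_\alpha}\langle g\rangle_\alpha\le A\langle g\rangle_\alpha .$$

The sum $W_{u,l}$ of $W_\Lambda$ over the sets in (∗) thus satisfies

$$\langle W_{u,l}\rangle\le A\,l^C\langle g\rangle_\alpha.\tag{13}$$

The pressure enters through the spacing of the letters $0$. Filling the lattice with a single species gives $\ln z_\alpha\le r\beta p+C\beta J$, so every activity is at most $A$. Given the molecules that do not meet $Q_j$, this cube is therefore empty with probability at least $\theta=1/A$. In that case $s_j=0$.

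The letter $s_j$ depends only on molecules meeting $Q_j$, and no molecule meets two non-adjacent cubes. Using every second cube, we obtain

$$\Pr(u\text{ and }u+l\text{ are successive zeros})\le(1-\theta)^{(l-1)/2}.\tag{14}$$

Now apply (∗) to successive gaps, from the first zero with index at least $0$ to the first zero with index at least $L$. By translation invariance and (14), the mean difference of these two indices is $L$. So the mean increase of $G$ is at least $\ell L-2R-2\sup|f|$.

On the other hand, a gap of length $l$ starting at $u$ takes at most $Cl$ moves. Each changes $G$ by at most $(AW_{u,l})^{1/2}$. The Cauchy–Schwarz inequality with (13) and (14) gives

$$\ell L-2R-2\sup|f|\le LA\langle g\rangle_\alpha^{1/2}\sum_{l\ge1}l^C(1-\theta)^{(l-1)/4}\le LA\,\theta^{-C}\langle g\rangle_\alpha^{1/2}.$$

Letting $L\to\infty$ yields $\langle g\rangle_\alpha\ge1/A$ for every $f$. By (3), this is (5). ∎

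## 7. SUMMARY AND OUTLOOK

At high ion content, the model of [1] has activation enthalpies $pa^3$ for ions and $pa^3+\epsilon$ for chains. Neither depends on concentration, which is an exact form of saturation. They differ because an ion needs only a vacancy, whereas a chain must also break an ion–$X$ bond.

The resulting decoupling is quantitative. Up to bounded factors,

$$D^{(I)}/D^{(P)}\asymp e^{\epsilon/k_BT},\qquad D^{(I)}\asymp\big(D^{(P)}\big)^{pa^3/(pa^3+\epsilon)}.$$

The last exponent is $7/27$ at the pressure used in [1]. Neither species is arrested at any positive temperature.

With sliding moves, Theorem 2 excludes (1) with $T^{(\alpha)}>0$ at every composition. It also covers models with anions, provided the interactions have finite range. Its Arrhenius form is optimal. In the model of section 3 with $x\ge r+1$, every move, sliding or local, needs a vacancy, so (3) and Lemma 1 give $D^{(\alpha)}\le Ce^{-p/T}$.

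Two limitations remain. First, the constants are far from optimal, so the results are compatible with good VTF fits over a limited temperature range. Secondly, the threshold $x_*$ produced by our proof is large. The compositions simulated in [1], $x\le240/31$, are covered only by Theorem 2, and hence only with sliding moves. Whether purely local moves can produce true arrest there is left open. If they do, Theorem 2 shows that an arbitrarily small sliding rate removes it.

## REFERENCES

1. O. Dürr, P. Pendzig, W. Dieterich and A. Nitzan, arXiv:cond-mat/0106196 (2001).
2. O. Dürr, W. Dieterich and A. Nitzan, Solid State Ionics **149**, 125 (2002).
3. O. Dürr, W. Dieterich and A. Nitzan, J. Chem. Phys. **121**, 12732 (2004).
4. O. Dürr, T. Volz, W. Dieterich and A. Nitzan, J. Chem. Phys. **117**, 441 (2002).
5. H. Spohn, J. Stat. Phys. **59**, 1227 (1990).
6. H. Osada, Probab. Theory Relat. Fields **112**, 53 (1998).
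7. C. Toninelli and G. Biroli, arXiv:cond-mat/0402314 (2004).
8. O. Blondel and C. Toninelli, Ann. Inst. H. Poincaré Probab. Statist. **54**, 2335 (2018).
9. A. Ertul and A. Shapira, arXiv:2003.02531; A. Shapira, arXiv:2301.13559.
10. N. Madras and A. D. Sokal, J. Stat. Phys. **47**, 573 (1987).
11. S. Caracciolo, M. S. Causo, G. Ferraro, M. Papinutto and A. Pelissetto, arXiv:hep-lat/9911031.
12. A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).
13. D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978), ch. 4.
14. J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 133 (1986).
15. B. Bollobás, P. Smith and A. Uzzell, Combin. Probab. Comput. **24**, 687 (2015).
16. C. H. Bennett, SIAM J. Comput. **18**, 766 (1989).
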